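# Five-quark equation and mass bounds for exotic baryons with isospin I = 5/2

Claude

*Autonomous unpublished manuscript*

Abstract.

The $uuuu\bar d$ problem with color-exchange forces is reduced, without truncation, to an equation for one amplitude. From it we derive the inequality $M\ge M_\Delta+m_\rho-\delta-(m_\rho-m_\pi)f$ for every five-quark state, where $f$ is its pion content. For three colors and oscillator confinement we prove it with $\delta=0.309\,\omega$, keeping all color configurations ($\omega$ is the baryon orbital excitation energy). For relativistic kinematics and a class of Cornell-type potentials we prove it up to a term of order $1/N_c$, with $\delta$ determined by the ordinary baryon. With standard parameters, $E^{+++}$ states without a pion component lie above 1.85 GeV in the first case and above 1.75 GeV in the planar limit of the second. This excludes such states at the previously predicted masses 1485, 1550 and 1736 MeV.

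PACS numbers: 11.15.Pg, 12.39.Jh, 12.39.Ki, 12.39.Mk.

## I. Introduction

Three quarks cannot carry isospin 5/2, so the $E^{+++}$ ($uuuu\bar d$) is one of the simplest tests of multiquark dynamics. Peaks near 1480, 1567 and 1735 MeV were reported in the $p\pi^+\pi^+$ system [1-3], but no such baryon is established [4]. The finite-volume formalism needed for a lattice study of this channel appeared only recently [5].

Gerasyuta and Kochkin [6] treated the $E^{+++}$ with five-quark dispersion equations built from planar diagrams. Their pair amplitudes describe the $1^+$ diquark and the $0^{++},1^{++},2^{++}$ mesons, with no pseudoscalar amplitude. They found positive-parity levels at 1485, 1550 and 1736 MeV. The $\Delta\pi$ widths, 15, 25 and 160 MeV, were then estimated from overlap factors.

Soliton models give a different picture. The width of the $I=J=5/2$ state exceeds 800 MeV in the two-flavor Skyrme model [7], and a three-flavor fit gives a mass of 1.68 GeV and a width below 380 MeV [8]. Light pentaquarks have also been computed in restricted bases of the constituent quark model [9, 10]. For heavy quarks of equal mass, Monte Carlo calculations find no bound pentaquark [11].

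A variational calculation bounds a mass from above and cannot exclude a light state. Lower bounds of the Hall-Post type [12] have been extended to tetraquarks, including color mixing [13], and pentaquark inequalities have been discussed for a fixed string configuration [14]. The obstacle is that the confining potential of sextet and octet pairs has the wrong sign, so these subsystems have no ground state. We know of no earlier five-quark lower bound that retains color mixing.

Here we obtain such a bound. For an arbitrary $uuuu\bar d$ state with mean energy $M$ it has the form

$$M\ \ge\ M_\Delta+m_\rho-\delta-(m_\rho-m_\pi)\,f. \tag{1}$$

The overlap factor $f$ counts the color-singlet pion-like pairs in the state, and $\delta$ limits the attraction due to quark exchange. No assumption is made about the wave function or $J^P$. The results are theorems about the quark Hamiltonians specified below, not about QCD itself.

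Section II gives the five-quark equation. Inequality (1) is proved for three colors in Sec. III and for relativistic quarks in Sec. IV. Section V contains the numerical consequences (Table).

## II. Five-quark amplitudes.

Let the number of colors be $N$. We take $N+1$ quarks $u$ with coordinates $\mathbf x_0,\dots,\mathbf x_N$ and one antiquark $\bar d$ with coordinate $\mathbf y$. The isospin is $(N+2)/2$, and there is no annihilation channel. The interaction has the color structure of gluon exchange [15]:

$$H=\sum_a T_a+\sum_{a<b}c_{ab}U_{ab},\qquad c_{ab}=-\frac{2N}{N^2-1}\,F_a\cdot F_b. \tag{2}$$

Here $F_a$ are the color generators, $T_a$ the kinetic energies, and $U_{ab}$ acts on coordinates and spins. We have $c=1$ in a meson and $c=1/(N-1)$ in a baryon. In the exotic singlet $\sum c_{ab}=(N+2)/2$.

The $N$-dimensional space of color singlets is spanned by the unit vectors

$$e_k=\frac{(-1)^k}{\sqrt{N\,N!}}\;\delta_{\alpha_k\beta}\;\varepsilon_{\alpha_0\dots\alpha_{k-1}\alpha_{k+1}\dots\alpha_N},\qquad k=0,\dots,N. \tag{3}$$

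In $e_k$, quark $k$ forms a singlet with the antiquark. A tensor antisymmetric in $N+1$ color indices vanishes, so $\sum_ke_k=0$. The color transposition $P^c_{jl}$ maps $e_k$ to $-e_{(jl)k}$, where $(jl)$ permutes the labels. Hence $\langle e_j|e_k\rangle=-1/N$ for $j\ne k$, and the projectors $P_k=|e_k\rangle\langle e_k|$ sum to $(N+1)/N$.

For a normalized state $\Psi$ define the subamplitudes $\psi_k=\sqrt{N/(N+1)}\,\langle e_k|\Psi\rangle$. They depend on coordinates and spins and satisfy

$$\sum_k\psi_k=0,\qquad \sum_k\|\psi_k\|^2=1. \tag{4}$$

Let $X_{jl}$ exchange coordinates and spins. The Pauli principle reads $X_{jl}\psi_k=\psi_{(jl)k}$. Thus $\psi_k$ is symmetric in the $N$ quarks other than $k$, and $\psi_j=X_{0j}\psi_0$.

The color factors are $c_{ky}=(N^2P_k-1)/(N^2-1)$ and $c_{jl}=(1-NP^c_{jl})/(N^2-1)$. For a color-independent Hermitian operator $O$, write $\langle O\rangle_k=\langle\psi_k|O|\psi_k\rangle$. Then

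$$\langle c_{ky}O\rangle=\frac{N}{N-1}\langle O\rangle_k-\frac1{N^2-1}\sum_j\langle O\rangle_j, \tag{5}$$

$$\langle c_{jl}O\rangle=\frac1{N-1}\sum_k\langle O\rangle_k-\frac{N}{N^2-1}\langle\psi_j-\psi_l|O|\psi_j-\psi_l\rangle. \tag{6}$$

Let $H_k=H_B^{(k)}+H_M^{(k)}$ be the Hamiltonian of a noninteracting baryon and meson, the meson containing quark $k$. Summing (5) and (6) over the pairs gives

$$\langle H\rangle=\sum_k\langle H_k\rangle_k+\frac1{N^2-1}\sum_k\sum_{j\ne k}\Big[\langle U_{ky}+U_{kj}-U_{jy}\rangle_k+N\langle\psi_k|U_{kj}|\psi_j\rangle\Big]. \tag{7}$$

By the Pauli principle all values of $k$ contribute equally. The eigenvalue problem is therefore one equation for $\psi=\psi_0$:

$$\mathcal P\Big[H_0+\frac1{N^2-1}\sum_{j=1}^N\big(U_{0y}+U_{0j}-U_{jy}+NU_{0j}X_{0j}\big)\Big]\psi=M\psi,\qquad \mathcal P\psi=\psi. \tag{8}$$

Here $\psi$ is symmetric in quarks $1,\dots,N$, and $\mathcal P=1-(1+\sum_jX_{0j})/(N+1)$ imposes the first condition in (4). The exchange term is of the type familiar from large-$N$ meson-baryon scattering [16] and quark-interchange models [17]. Equation (8) is exact, so it includes the diquark and hidden-color configurations.

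Finally, let $\Pi_k$ project the pair $u_k\bar d$ on the pion channel; it is specified for each model below. The overlap factor is

$$f=\sum_k\langle\Psi|P_k\Pi_k|\Psi\rangle=\frac{N+1}{N}\sum_k\|\Pi_k\psi_k\|^2. \tag{9}$$

## III. Mass bound for three colors.

We set $N=3$ and use oscillator confinement [18] with a schematic hyperfine interaction:

$$H=E_0+\sum_a\Big(m+\frac{\mathbf p_a^2}{2m}\Big)+\sum_{a<b}c_{ab}\Big(V_0+\frac\kappa2r_{ab}^2\Big)+W-(m_\rho-m_\pi)\sum_kc_{ky}\Pi_k. \tag{10}$$

The oscillator is the potential of spin-triplet pairs. In this section $\Pi_k$ projects the pair $u_k\bar d$ on spin zero, whatever its spatial state. The constant $E_0$ is proportional to the baryon number.

The operator $W$ is any sum of nonnegative interactions in spin-singlet $uu$ pairs. This is the sign given by a short-range chromomagnetic force, because an S-wave spin-singlet $uu$ pair is a color sextet.

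With $\omega=\sqrt{3\kappa/2m}$, the ordinary hadrons have the masses

$$M_\Delta=E_0+3m+\tfrac32V_0+3\omega,\qquad m_\rho=2m+V_0+\sqrt3\,\omega, \tag{11}$$

and the pion has the mass $m_\pi<m_\rho$.

**Theorem 1.** *Every normalized color-singlet $uuuu\bar d$ state of (10) obeys (1) with*

$$\delta=\sqrt{\tfrac32}\,\big(\sqrt2+\sqrt6-\epsilon\big)\,\omega<0.309\,\omega,\qquad \epsilon=\frac{\sqrt{30}}2+\frac{\sqrt5}6\sqrt{4\sqrt{15}-10}\approx3.612. \tag{12}$$

*Proof.* We have $W\ge0$ and $c_{ky}=(9P_k-1)/8\le P_k$. The last two terms of (10) therefore contribute at least $-(m_\rho-m_\pi)f$.

For the remaining terms put $m=\kappa=1$ and drop the nonnegative center-of-mass energy. By (11), the constant terms equal $M_\Delta+m_\rho-\frac32(\sqrt2+\sqrt6)$. The rest is a sum over three Cartesian directions, and it suffices to bound each of them by $\epsilon/2$.

Take the tetrahedral vectors $n_0=(1,1,1)$, $n_1=(1,-1,-1)$, $n_2=(-1,1,-1)$, $n_3=(-1,-1,1)$. For one Cartesian direction write

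$$\psi_k=\tfrac12\,n_k\cdot\varphi,\qquad x_k=X+\tfrac12\,n_k\cdot\xi,\qquad z=X-y=\tfrac{\sqrt5}2\,\eta. \tag{13}$$

The variables $\xi_1,\xi_2,\xi_3,\eta$ are orthonormal Jacobi coordinates. The amplitude $\varphi=(\varphi_1,\varphi_2,\varphi_3)$ solves (4) when $\int|\varphi|^2=1$, where the integral runs over all coordinates and spins.

All coefficients below are real, so the real and imaginary parts of $\varphi$ can be treated separately. We take $\varphi$ real and smooth with compact support; the inequality then extends by closure.

The energy of this direction is $\frac12\int(|\nabla\varphi|^2+Q)$, with $\nabla=(\partial_1,\partial_2,\partial_3,\partial_\eta)$ and $\partial_a=\partial/\partial\xi_a$. Equations (5) and (6) give

$$Q=\sum_k\Big(z+\frac{n_k\cdot\xi}2\Big)^2\,\frac{3(n_k\cdot\varphi)^2-\varphi^2}8+\sum_{\ell}(\ell\cdot\xi)^2\,\frac{4\varphi^2-3(\ell\cdot\varphi)^2}8,$$

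where $\ell$ runs over $(1,\pm1,0)$, $(1,0,\pm1)$, $(0,1,\pm1)$. Carrying out the sums, we find

$$Q=z^2\varphi^2+3z(\xi_1\varphi_2\varphi_3+\xi_2\varphi_3\varphi_1+\xi_3\varphi_1\varphi_2)+\tfrac32\xi^2\varphi^2-\tfrac34(\xi\cdot\varphi)^2. \tag{14}$$

Define

$$s_1=\xi_2\varphi_3+\xi_3\varphi_2,\qquad t_1=\xi_2\varphi_3-\xi_3\varphi_2,\qquad d_1=\xi_2\varphi_2-\xi_3\varphi_3,$$

and their cyclic permutations. Let $\hat s_a,\hat t_a,\hat d_a$ be the same expressions with $\xi_b$ replaced by $\partial_b$. Direct expansion gives

$$Q=\sum_a\Big[\big(z\varphi_a+\tfrac34s_a\big)^2+\tfrac{15}{16}t_a^2+\tfrac38d_a^2\Big], \tag{15}$$

$$|\nabla\varphi|^2=\sum_a\Big[(\partial_\eta\varphi_a)^2+\tfrac12\hat s_a^2+\tfrac12\hat t_a^2+\tfrac13\hat d_a^2\Big]+\tfrac13\Big(\sum_a\partial_a\varphi_a\Big)^2. \tag{16}$$

We now complete squares, in a color-matrix version of Barta's method [19]. Put

$$L=\sum_a\Big[(A\,\partial_\eta\varphi_a+B\hat s_a)\big(z\varphi_a+\tfrac34s_a\big)+C\,\hat t_at_a+D\,\hat d_ad_a\Big]. \tag{17}$$

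The Cauchy-Schwarz inequality gives $|\nabla\varphi|^2+Q\ge-2L$ at every point, provided that

$$A^2+2B^2\le1,\qquad C^2\le\tfrac{15}{32},\qquad D^2\le\tfrac18. \tag{18}$$

The sums $\sum_as_a\partial_\eta\varphi_a$ and $\sum_az\varphi_a\hat s_a$ are total derivatives and integrate to zero. Let $\beta=\int\sum_{a\ne b}\xi_b\varphi_a\partial_a\varphi_b$. Integration by parts gives

$$\int\sum_az\varphi_a\partial_\eta\varphi_a=-\frac{\sqrt5}4,\qquad \int\sum_a\hat s_as_a=\int\sum_a\hat d_ad_a=-1+\beta,\qquad \int\sum_a\hat t_at_a=-1-\beta. \tag{19}$$

The unknown quantity $\beta$ cancels from $\int L$ if $C=\frac34B+D$. In that case

$$\int(|\nabla\varphi|^2+Q)\ \ge\ \frac{\sqrt5}2A+4C. \tag{20}$$

The choice

$$A=\tfrac13\sqrt{4\sqrt{15}-10},\qquad B=\frac{\sqrt{30}-2\sqrt2}6,\qquad C=\frac{\sqrt{30}}8,\qquad D=\frac{\sqrt2}4$$

satisfies this condition and (18), and makes the right side of (20) equal to $\epsilon$. Adding the three directions and restoring the energy unit $\sqrt{\kappa/m}=\sqrt{2/3}\,\omega$ gives (12). ∎

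The bound cannot be improved by more than $\delta$. For total quark spin $S=5/2$, both $f$ and $W$ vanish. Take an antisymmetrized product of $\Delta$ and $\rho$ with a broad relative wave packet far from the origin. The direct interaction between the two color singlets has zero expectation value, and the exchange terms vanish as the distance grows. The bottom $M_{5/2}$ of the spectrum in this sector therefore satisfies

$$M_\Delta+m_\rho-0.309\,\omega\ \le\ M_{5/2}\ \le\ M_\Delta+m_\rho. \tag{21}$$

The lower limit is more than 93% of the upper one when both are expressed as zero-point energies.

## IV. Mass bound with relativistic kinematics.

We return to (2) with arbitrary $N\ge3$ and take, in the manner of Ref. [20],

$$T_a=\sqrt{\mathbf p_a^2+m^2},\qquad U_{ab}=V_\infty-v(r_{ab})+w(r_{ab})\,\boldsymbol\sigma_a\cdot\boldsymbol\sigma_b. \tag{22}$$

We assume only that $v$ and $w$ have nonnegative, integrable Fourier transforms. This allows a linear potential screened at any distance, together with smeared Coulomb and hyperfine terms. Put $U_0=v(0)+3w(0)$.

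Let $M_B$ be the bottom of the spectrum of the $u^N$ baryon, which is the $\Delta^{++}$ for $N=3$. Let $h=2\sqrt{\mathbf p^2+m^2}+U$ be the meson Hamiltonian at rest. We denote the bottom of its spectrum by $m_\pi$ and the bottom of its spin-triplet spectrum by $m_\rho$.

In this section $\Pi_k$ is the spectral projector of $h$ below $m_\rho$, acting on the relative coordinate and spins of $u_k\bar d$. For a realistic meson spectrum it projects on the pion alone.

For a probability distribution $\mu$ on three-dimensional space define

$$\lambda[\mu]=\sup\Big\{\iint g^*(\mathbf x)\,v(\mathbf x-\mathbf x')\,g(\mathbf x')\,d\mu\,d\mu'\ :\ \int g\,d\mu=0,\ \int|g|^2d\mu=1\Big\}. \tag{23}$$

To a configuration of quarks we assign the distribution $\mu$ with equal weights at their positions. Let $\delta_N$ be the supremum of $\langle\lambda[\mu]\rangle$ over pure or mixed $u^N$ baryon states with mean energy at most $M_B+m_\rho-m_\pi+3U_0$. This number depends only on the ordinary hadrons.

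**Theorem 2.** *Every normalized color-singlet $u^{N+1}\bar d$ state of (2), (22) obeys*

$$M\ \ge\ M_B+m_\rho-\delta_N-(m_\rho-m_\pi)f-\frac{9U_0}N. \tag{24}$$

*Proof.* Since $v$ is positive definite, $v(\mathbf x-\mathbf x')=(\Phi_{\mathbf x},\Phi_{\mathbf x'})$ for vectors $\Phi_{\mathbf x}$ of a Hilbert space with $\|\Phi_{\mathbf x}\|^2=v(0)$. Thus $\lambda[\mu]$ is the supremum, over unit vectors $\chi$, of the variance of $(\chi,\Phi_{\mathbf x})$ with respect to $\mu$. This has two consequences. First, $0\le\lambda\le v(0)$. Second, if $\mu$ describes all $N+1$ quarks and $\mu^{(k)}$ omits quark $k$, then

$$\lambda[\mu]\le\lambda[\mu^{(k)}]+\frac{4v(0)}{N+1}. \tag{25}$$

To obtain (25), bound the variance for $\mu$ by the mean square deviation from the average for $\mu^{(k)}$.

By (4), the constant $V_\infty$ cancels in the double sum of (7). The remaining part of $U$ has norm at most $U_0$, so the direct terms in that sum contribute at least $-3NU_0/(N^2-1)$.

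For the exchange terms fix all coordinates. Since $\sum_k\psi_k=0$, definition (23) applies to each spin component and gives

$$-\sum_{j\ne k}v_{kj}\,\psi_k^\dagger\psi_j\ \ge\ -(N+1)\,\lambda[\mu]\sum_k|\psi_k|^2. \tag{26}$$

The hyperfine exchange becomes a nonnegative form once its diagonal is restored:

$$\sum_{j\ne k}w_{kj}\,\psi_k^\dagger\,\boldsymbol\sigma_k\cdot\boldsymbol\sigma_j\,\psi_j=\sum_{j,k}w_{kj}\,(\boldsymbol\sigma_k\psi_k)^\dagger\cdot(\boldsymbol\sigma_j\psi_j)-3w(0)\sum_k|\psi_k|^2\ \ge\ -U_0\sum_k|\psi_k|^2. \tag{27}$$

Together these estimates give

$$M\ \ge\ \sum_k\Big\langle H_B^{(k)}+H_M^{(k)}-\frac N{N-1}\lambda[\mu]\Big\rangle_k-\frac{4NU_0}{N^2-1}. \tag{28}$$

The kinetic energy is even and convex, so $T(\mathbf P/2+\mathbf p)+T(\mathbf P/2-\mathbf p)\ge2T(\mathbf p)$. Hence

$$H_M^{(k)}\ \ge\ h\ \ge\ m_\rho-(m_\rho-m_\pi)\Pi_k. \tag{29}$$

If $M>M_B+m_\rho$, inequality (24) is trivial. Otherwise (28), with $H_M^{(k)}\ge m_\pi$, $\lambda\le U_0$ and $N\ge3$, gives

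$$\sum_k\langle H_B^{(k)}\rangle_k\le M_B+m_\rho-m_\pi+3U_0.$$

The terms of this sum are equal. The reduced state of the $N$ baryon quarks is therefore admissible in the definition of $\delta_N$, and $\sum_k\langle\lambda[\mu^{(k)}]\rangle_k\le\delta_N$.

Now insert $H_B^{(k)}\ge M_B$, (25), (29) and (9) into (28). The error is at most

$$U_0\Big(\frac1{N-1}+\frac4{N+1}+\frac{4N}{N^2-1}\Big)=U_0\,\frac{9N-3}{N^2-1}\le\frac{9U_0}N.\qquad ∎$$

To evaluate $\delta_N$ in the planar limit we use Witten's Hartree description of the ordinary baryon [16], which we assume rather than prove. The precise assumption concerns sequences of baryon states with bounded mean excitation energy. In any such sequence $\mu$ converges weakly, in probability and up to translations, to one spherical density $\nu(r)$ with finite $\langle r^2\rangle$ and $\langle1/r\rangle$.

The functions $(\chi,\Phi_{\mathbf x})$ are uniformly bounded and equicontinuous, so $\lambda$ is weakly continuous. It is also translation invariant. Hence $\delta_N\to\lambda[\nu]$, and (24) becomes (1) with $\delta=\lambda[\nu]$.

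Suppose now that the Fourier transform of $v$ obeys

$$\tilde v(q)\le\frac{8\pi b}{q^4}+\frac{4\pi\alpha}{q^2}. \tag{30}$$

This holds for $v=bR\,e^{-r/R}+\alpha\,\mathrm{erf}(r/r_0)/r$, the screened and smeared Cornell potential, for all $R$ and $r_0$. Since $g\nu$ has zero integral, we may then replace $v$ in (23) by the larger form $-b|\mathbf x-\mathbf x'|+\alpha/|\mathbf x-\mathbf x'|$.

This form is diagonal in partial waves. In the wave $l$ its radial kernel, taken with respect to $\nu$, is

$$K_l(r,r')=\frac1{2l+1}\Big[\frac{b\,r_<^l}{(2l-1)\,r_>^{l-1}}-\frac{b\,r_<^{l+2}}{(2l+3)\,r_>^{l+1}}+\frac{\alpha\,r_<^l}{r_>^{l+1}}\Big]. \tag{31}$$

Each of these operators is nonnegative, for $l=0$ after removal of the constant function. Its norm is therefore at most its trace.

For $l\ge1$ the trace is $\langle K_l(r,r)\rangle$, which decreases with $l$. For $l=0$ it is $\langle K_0(r,r)\rangle-\langle\langle K_0\rangle\rangle$. Single and double brackets denote averages over $\nu$ and $\nu\times\nu$. We obtain $\delta\le\max(\tau_0,\tau_1)$, where

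$$\tau_1=\frac4{15}\,b\,\langle r\rangle+\frac\alpha3\Big\langle\frac1r\Big\rangle, \tag{32}$$

$$\tau_0=b\Big[\langle\langle|\mathbf x-\mathbf x'|\rangle\rangle-\frac43\langle r\rangle\Big]+\alpha\Big[\Big\langle\frac1r\Big\rangle-\Big\langle\Big\langle\frac1{|\mathbf x-\mathbf x'|}\Big\rangle\Big\rangle\Big]. \tag{33}$$

The quark mass, the hyperfine strength and the scales $R$ and $r_0$ enter only through $\nu$.

## V. Calculation results.

We use $M_\Delta=1232$ MeV, $m_\rho=775$ MeV and $m_\pi=140$ MeV [4]. Then $M_\Delta+m_\rho=2007$ MeV and $m_\rho-m_\pi=635$ MeV.

For the oscillator model, the positions of $\Delta(1620)$, $\Delta(1700)$ and $a_2(1320)$ indicate $\omega=400$–$500$ MeV. Theorem 1 then gives $\delta\le155$ MeV, so $M\ge1852$ MeV for $f=0$. By (21), the spectrum with $S=5/2$ begins between 1852 and 2007 MeV. If $E_0$ is omitted and only $M_\Delta$ is fitted in (11), the lower limit is still above 1760 MeV.

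For the relativistic model we take the Cornell parameters $b=0.183\ \mathrm{GeV}^2$ and $\alpha=0.52$ [21]. We consider two shapes of the baryon density, with rms radius $r_c$.

For a Gaussian density, $\langle r\rangle=\sqrt{8/3\pi}\;r_c$ and $\langle1/r\rangle=\sqrt{6/\pi}/r_c$, and

$$\tau_0=\big(\sqrt2-\tfrac43\big)\,b\,\langle r\rangle+\big(1-\tfrac1{\sqrt2}\big)\,\alpha\,\langle1/r\rangle<\tau_1.$$

For the density $e^{-r/a}$, with $r_c=\sqrt{12}\,a$,

$$\tau_1=\frac45ba+\frac\alpha{6a},\qquad \tau_0=\frac38ba+\frac{3\alpha}{16a}.$$

At $r_c=0.4$ and $0.8$ fm, the larger trace is 209 and 241 MeV for the Gaussian, and 234 and 245 MeV for the exponential. The traces are convex in $r_c$, so $\delta\le250$ MeV on the whole interval. Hence $M\ge1757$ MeV for $f=0$. This number refers to the planar limit, since the remainder in (24) is not small at $N=3$.

All three masses of Ref. [6] lie below both limits. Inequality (1) gives the least pion content that a state with each of these masses must have (Table). At 1485 MeV it is 0.57 in the first model and 0.42 in the second, whereas a free $\Delta\pi$ pair has $f\approx1$. A large part of such a state is thus a color-singlet meson plus three quarks, which can separate without any pair creation. If the attraction that lowers the pion below the $\rho$ is left out, the last term of (1) is absent and the mass limits apply to all states.

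The simplest positive-parity configuration has a spatially symmetric four-quark core and the antiquark in a P-wave. Its color-spin structure is well known [22]. The Pauli principle forces the core to have spin 1. This leaves five multiplets, $J^P=\frac12^+,\frac32^+$ with $S=\frac12$ and $J^P=\frac12^+,\frac32^+,\frac52^+$ with $S=\frac32$, compared with the eight listed in Ref. [6].

In these states of the model (10), permutation symmetry gives $\langle c_{ab}\rangle=1/4$ for every pair. The oscillator energy at odd spatial parity is then at least $7\sqrt{5/6}\,\omega$, which exceeds its threshold value $(3+\sqrt3)\,\omega$ by $1.658\,\omega$. Spin recoupling gives $\sum_k\langle c_{ky}\Pi_k\rangle=1/2$ for $S=3/2$ and $-1/4$ for $S=1/2$. For $\omega\ge400$ MeV the mean energies of the two groups are therefore above 2.35 and 2.82 GeV, respectively.

We have bounded masses and overlap factors, but have not calculated widths. Resonances with a large $\Delta\pi$ component, such as the broad soliton states [7, 8], are not excluded, and the peaks of Refs. [1, 2] could be of that kind. The dispersion equations of Ref. [6] are not of Hamiltonian form, so our inequalities do not test their numerical solution. They show that, for the parameters used here, neither model has a five-quark state decoupled from the pion channel at any of the three predicted masses.

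**Table.** Lower bounds on the pion content $f$ at the masses of Ref. [6], and on the mass of a state with $f=0$.

| $J^P$ [6] | Mass, MeV [6] | Width, MeV [6] | Oscillator, $N=3$ | Relativistic, $N\to\infty$ |
|---|---|---|---|---|
| $\frac12^+,\frac32^+$ | 1485 | 15 | $f\ge0.57$ | $f\ge0.42$ |
| $\frac12^+,\frac32^+,\frac52^+$ | 1550 | 25 | $f\ge0.47$ | $f\ge0.32$ |
| $\frac12^+,\frac32^+,\frac52^+$ | 1736 | 160 | $f\ge0.18$ | $f\ge0.03$ |
| any $J^P$, $f=0$ | | | $M\ge1852$ MeV | $M\ge1757$ MeV |

Parameters: $\omega\le500$ MeV for the oscillator; $b=0.183\ \mathrm{GeV}^2$, $\alpha=0.52$ and $r_c=0.4$–$0.8$ fm for the relativistic model. The two columns use the projectors $\Pi_k$ of Secs. III and IV, respectively.
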